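\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\HH{\mathbb H}\newcommand\ZZ{\mathbb Z}\newcommand\RR{\mathbb R}
\newcommand\VV{\mathbb V}\newcommand\EE{\mathbb E}
\newcommand\si{\sigma}\newcommand\la{\lambda}\newcommand\La{\Lambda}
\newcommand\Ga{\Gamma}\newcommand\Om{\Omega}\newcommand\eps{\epsilon}
\newcommand\oo{\infty}\newcommand\pd{\partial}
\newcommand\wh{\widehat}\newcommand\wt{\widetilde}
\newcommand\Pf{\operatorname{Pf}}\newcommand\tr{\operatorname{tr}}
\renewcommand\Re{\operatorname{Re}}\renewcommand\Im{\operatorname{Im}}
\newcommand\sP{\mathsf P}\newcommand\sQ{\mathsf Q}\newcommand\sZ{\mathsf Z}
\newcommand\sX{\mathsf X}\newcommand\mc{\mathsf c}\newcommand\ms{\mathsf s}

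\title{Phase diagram of the 1-2 model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the 1-2 model, every vertex of the hexagonal lattice meets one or two present edges, and carries one of three weights $a\ge b\ge c>0$. It is proved that there is a unique Gibbs measure when $\sqrt a\le\sqrt b+\sqrt c$, and that there are exactly two extremal Gibbs measures otherwise. The two-edge correlation is studied for arbitrary pairs of edges. Throughout the supercritical phase it converges exponentially fast to an explicit non-zero limit. On the critical surface it decays as distance to the power $-\frac14$, with an explicit amplitude in every direction. The classification of Gibbs measures uses no correlation inequality. It rests on a proof that the inverse Kasteleyn matrix of the associated dimer model converges uniformly in the boundary condition.
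\end{abstract}

\maketitle

\section{Introduction and background}

The 1-2 model is a random subgraph of the hexagonal lattice $\HH$ in which all degrees are $1$ or $2$. It originates in the work of Schwartz and Bruck \cite{SB} on constrained codes. Li \cite{Li} found a measure-preserving correspondence with a non-bipartite dimer model.

Grimmett and Li \cite[Thm 3.1]{GL} showed that the surface $\sqrt a=\sqrt b+\sqrt c$ is critical, in the following sense. On one side of it, the two-edge correlation $\langle\si_e\si_f\rangle$ decays exponentially. On the other side, $\langle\si_e\si_f\rangle^2$ has a non-zero limit, provided that $e$, $f$ are parallel edges of a common zigzag path and that the parameters avoid a null set. They do not evaluate the limit or treat the decay on the surface itself, and they leave open the existence of further critical surfaces. Similar restrictions appear in \cite{GLp}. The review \cite{GLr} lists as unknown both the set of Gibbs measures and the parameter values for which the infinite-volume measure is ergodic.

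These questions are answered here for all $a,b,c>0$. Theorem \ref{thm:main} gives the long-range behaviour of $\langle\si_e\si_f\rangle$ in the three phases, with no condition on $e$ and $f$. Theorem \ref{thm:gibbs} lists all Gibbs measures, with no assumption of translation invariance.

The second result is the analogue of the theorem of Aizenman \cite{Aiz} and Higuchi \cite{Hig} for the Ising ferromagnet. Their proofs, and later ones such as \cite{CV,GM}, rely on positive association, which is not known for the 1-2 model. Indeed, near and beyond its critical surface the model has the spectral curve of a frustrated Ising model on the triangular lattice. Stephenson \cite{Ste} computed correlations along the lattice axes for such models. De Tili\`ere and Rey \cite{dTR} have recently classified their spectral curves, and they describe how little is known rigorously about the measures.

Our substitute for monotonicity is the largest exponential cost, over all boundary conditions, of moving a defect of the dimer model. This cost is a seminorm. We bound it in terms of the spectral curve, and deduce that every limit of inverse Kasteleyn matrices is translation invariant. The explicit formulae are obtained by the classical transfer-matrix method of \cite{Kau,SML}. At criticality we use also a theorem of Chelkak, Izyurov, and Mahfouf \cite{CIM} for ferromagnets.

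The model is defined in Section \ref{sec:model}, and the results are stated in Section \ref{sec:main}. Section \ref{sec:dimer} contains the dimer representation. The seminorm is studied in Section \ref{sec:defect} and applied in Section \ref{sec:limit}. The transfer matrix is diagonalized in Section \ref{sec:tm}, and the proofs are completed in Sections \ref{sec:crit} and \ref{sec:end}.

\section{The 1-2 model}\label{sec:model}

Each edge of $\HH=(\VV,\EE)$ has \emph{type} $a$, $b$, or $c$, according to its direction. A \emph{configuration} is a vector $\si\in\{-1,1\}^\EE$ such that the three edges at any vertex do not all have the same state. Thus exactly one edge at a vertex $v$ differs from the other two, and the \emph{weight} of $v$ is the type of this edge.

A probability measure on configurations is a \emph{Gibbs measure} if, for every finite set of edges, the conditional law of their states given all other states is proportional to the product of the weights of the vertices that they meet. We write $\bar\mu$ for the image of $\mu$ under $\si\mapsto-\si$. A function is \emph{even} or \emph{odd} according to its behaviour under this map.

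Let $\mu_n$ be the measure on the $n\times n$ torus that is proportional to the product of all vertex-weights. The limit $\mu_\oo=\lim\mu_n$ exists \cite[Thm 6.2]{GL}, and is a Gibbs measure with $\bar\mu_\oo=\mu_\oo$. Its expectation is written $\langle\cdot\rangle$.

A permutation of $a,b,c$ amounts to a symmetry of $\HH$. We therefore assume $a\ge b\ge c>0$, except in Section \ref{sec:tm}. Let
\begin{gather*}
S=a^2+b^2+c^2,\qquad D=S-2(ab+bc+ca),\\
\Theta=(a+b+c)(a-b-c)(a+b-c)(a-b+c).
\end{gather*}
These are symmetric polynomials, and $D$ has the sign of $\sqrt a-\sqrt b-\sqrt c$. For $s\in\{a,b,c\}$, let $q_s=2s^2-S$, and write $q_e=q_s$ when the edge $e$ has type $s$. If $D\ge0$ then $a>b+c$, so that $\Theta>0$ and $q_a>0>q_b,q_c$.

\section{Main results}\label{sec:main}

Let $e-f$ be the vector between the midpoints of the edges $e$ and $f$, and let
\begin{equation}\label{eq:M}
M=\Theta^{1/4}\bigl(\Theta^2-128a^2b^2c^2S\bigr)^{1/8},\qquad
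G_0=2^{1/12}e^{3\zeta'(-1)},
\end{equation}
where $\zeta$ is the Riemann zeta function.

\begin{theorem}\label{thm:main}
Let $a\ge b\ge c>0$, and let $e,f$ be arbitrary edges. The constants $C_*,\gamma>0$ below depend only on $a,b,c$.
\begin{itemize}
\item[(a)] \emph{Subcritical case.} If $\sqrt a<\sqrt b+\sqrt c$, then $|\langle\si_e\si_f\rangle|\le C_*e^{-\gamma|e-f|}$.
\item[(b)] \emph{Critical case.} If $\sqrt a=\sqrt b+\sqrt c$, then
$$
\langle\si_e\si_f\rangle\sim\frac{G_0\,(4abc\,\Theta^3)^{1/4}}{q_eq_f}\,\|e-f\|^{-1/4}\qquad\text{as }|e-f|\to\oo,
$$
uniformly in the direction. Here $\|\cdot\|$ is the inner-product norm for which the centres of two faces sharing an edge of type $s$ are at distance $s/(S+2s^2)$.
\item[(c)] \emph{Supercritical case.} If $\sqrt a>\sqrt b+\sqrt c$, then $M>0$ and
$$
\left|\langle\si_e\si_f\rangle-\frac{M^2}{q_eq_f}\right|\le C_*e^{-\gamma|e-f|}.
$$
\end{itemize}
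\end{theorem}

Part (a) is due to Grimmett and Li, and is included because our method gives it at no extra cost.

\begin{theorem}\label{thm:gibbs}
Let $a\ge b\ge c>0$.
\begin{itemize}
\item[(a)] If $\sqrt a\le\sqrt b+\sqrt c$, then $\mu_\oo$ is the only Gibbs measure.
\item[(b)] If $\sqrt a>\sqrt b+\sqrt c$, then the Gibbs measures are the convex combinations of two extremal measures $\mu^+$ and $\mu^-=\overline{\mu^+}$. These are translation invariant, $\mu_\oo=\frac12(\mu^++\mu^-)$, and
$$
\mu^\pm(\si_e)=\pm M/q_e,\qquad e\in\EE.
$$
\end{itemize}
\end{theorem}

In particular, $\mu_\oo$ is ergodic if and only if $\sqrt a\le\sqrt b+\sqrt c$, and there is no further surface at which long-range order or the number of Gibbs measures changes. Previously, non-uniqueness was known for almost all supercritical parameters \cite[Thm 6.3]{GL}.

\begin{remark}
The last bracket in \eqref{eq:M} is the product of $D$ and a positive factor, so that the order parameter vanishes with exponent $\frac18$. Its form, a local factor times $(1-k^2)^{1/8}$, is that known for ferromagnets on the hexagonal and kagome lattices \cite{Naya,KS}. The formula could be guessed from these by continuation in the couplings.
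\end{remark}

\begin{remark}
We do not identify the best value of $\gamma$, and we do not consider the percolation of the homogeneous clusters of \cite{Li}.
\end{remark}

\section{Dimer representation of the 1-2 model}\label{sec:dimer}

\subsection{Pointers and defects}

At each vertex, the two edges with equal states border a common face, and we say that the vertex \emph{points} to that face. The pointer determines the weight of the vertex. The state changes an even number of times around a face, so every face receives an even number of pointers. Conversely, any assignment of pointers with this property arises from exactly two configurations $\pm\si$.

For a finite set $U\subset\VV$ and a set $X$ of faces, let $Z_U(X)$ be the total weight of the assignments of pointers on $U$ for which $X$ is the set of faces receiving an odd number of pointers. The members of $X$ are called \emph{defects}. Write $\oplus$ for symmetric difference, and $X\oplus x$ for $X\oplus\{x\}$. Then
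\begin{equation}\label{eq:conv}
Z_U(X)=\sum_{X'}Z_{U\setminus U'}(X')\,Z_{U'}(X\oplus X'),\qquad U'\subseteq U.
\end{equation}

We identify the faces with $\ZZ^2$, using two shifts between neighbouring faces as a basis. Let $\La_n=[-n,n]^2\cap\ZZ^2$, let $\pd\La_n$ be the set of faces outside $\La_n$ with a neighbour in $\La_n$, and let $U_n$ be the set of vertices of the faces in $\La_n$. Write $Z_n=Z_{U_n}$. Since $|U_n|$ is even, $Z_n(X)=0$ unless $X$ is a subset of $\La_n\cup\pd\La_n$ of even size.

\begin{lemma}\label{lem:move}
There exists $C_0$ such that, if $U$ contains the six vertices of a face $x$, and $y$ is a neighbour of $x$, then
$$
Z_U(X\oplus x\oplus y)\le C_0Z_U(X)\qquad\text{for all }X.
$$
Hence $Z_n(X)>0$ for all even $X\subseteq\La_n\cup\pd\La_n$, and $Z_n(Y')\le e^{O(n)}Z_n(Y)$ uniformly in even $Y,Y'\subseteq\pd\La_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:conv}, it suffices for the first claim that $Z_0(X)>0$ for all even $X\subseteq\{0\}\cup\pd\La_0$. The six vertices of the face $0$ correspond to the edges of the $6$-cycle $\pd\La_0$, and a pointer that avoids $0$ is an orientation of the corresponding edge. Let no vertex point to $0$ if $0\notin X$, and exactly one otherwise. It remains to orient a $6$-cycle, or a path of $5$ edges, with in-degrees of prescribed parities. This is possible in any connected graph when the prescribed sum has the parity of the number of edges, as it has here.

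Any two even subsets of $\La_n\cup\pd\La_n$ are related by a sequence of such moves, and $O(n)$ moves suffice for subsets of $\pd\La_n$.
\end{proof}

\subsection{The decorated dimer model}

We use the following facts from \cite[Sect.\ 5]{GL} and \cite{Li}. There is a periodic planar graph $\HH_\Delta$, formed from $\VV$ and one gadget of $14$ vertices inside each face. Six vertices of the gadget, its \emph{terminals}, are joined to the six vertices of the face by edges that carry the weights of the corresponding pointers. All other edges have weight $1$. When an even set of terminals is deleted, the gadget has exactly one perfect matching. Thus dimer configurations correspond to assignments of pointers without defects.

The \emph{cell} $x\in\ZZ^2$ consists of the gadget of $x$ and two vertices of the face $x$, chosen periodically so that the cells partition $\HH_\Delta$. There is a periodic clockwise-odd orientation, whose Kasteleyn matrix $K$ we regard as a kernel $K(x,y)$ of $16\times16$ blocks. Its symbol $\wh K(\zeta)=\sum_yK(0,y)e^{\zeta\cdot y}$ has determinant $P(e^\zeta)$, where
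\begin{align*}
P(z,w)={}&a^4+b^4+c^4+6(a^2b^2+b^2c^2+c^2a^2)\\
&+2abq_c\Bigl(z+\frac1z\Bigr)+2acq_b\Bigl(w+\frac1w\Bigr)+2bcq_a\Bigl(\frac zw+\frac wz\Bigr).
\end{align*}
Note that $P(1,1)=D^2$.

An \emph{$n$-box} is a graph $\Ga$ obtained as follows. Take the subgraph induced by $U_n$ and the gadgets of $\La_n\cup\pd\La_n$, and delete an even number of the terminals that are attached to vertices outside $U_n$. Let $Y=Y(\Ga)$ be the set of faces that lose an odd number of terminals. Every even $Y\subseteq\pd\La_n$ arises in this way, and the dimer configurations of $\Ga$ are the assignments counted by $Z_n(Y)$. We write $E_\Ga$ for expectation under the dimer measure of $\Ga$. Under a Gibbs measure, and given the states of all edges that lie on no face of $\La_n$, the pointers on $U_n$ are distributed as the dimers of an $n$-box.

Let $K_\Ga$ be the restriction of $K$ to $\Ga$. No cycle of $\Ga$ surrounds a vertex that is not in $\Ga$, so Kasteleyn's theorem gives $|\Pf K_\Ga|=Z_n(Y)>0$. The probability that given disjoint edges are all occupied is the product of their weights times the modulus of the Pfaffian of $K_\Ga^{-1}$ restricted to their endpoints; see \cite{Kas,Ken}.

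Let $u,v$ be vertices in cells $x,y\in\La_n$. A perfect matching of $\Ga\setminus\{u,v\}$ yields an assignment counted by $Z_n(Y\oplus x\oplus y)$: if $u$ or $v$ lies in $\VV$, let it point to the face of its cell. This map has bounded multiplicity, and it changes weights by a bounded factor. Since $|K_\Ga^{-1}(u,v)|=|\Pf K_{\Ga\setminus\{u,v\}}|/Z_n(Y)$, we obtain
\begin{equation}\label{eq:Kbound}
\|K_\Ga^{-1}(x,y)\|\le C_1\frac{Z_n(Y\oplus x\oplus y)}{Z_n(Y)},\qquad x,y\in\La_n.
\end{equation}

\subsection{The spectral curve}

\begin{lemma}\label{lem:W}
There is a compact convex set $W\subset\RR^2$ containing $0$ such that:
\begin{itemize}
\item[(a)] $P(e^\la)=0$ for $\la$ in the boundary of $W$;
\item[(b)] $P(e^{\la+i\theta})\ne0$ for $\la\in W$ and $\theta\in[-\pi,\pi]^2\setminus\{0\}$.
\end{itemize}
Moreover, {\rm(c)} there exists $\delta>0$ such that $P(e^{i\theta})\ge\delta|\theta|^2$ on $[-\pi,\pi]^2$.
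\end{lemma}

\begin{proof}
Always $q_b,q_c<0$. If $q_a\le0$, then $P(e^\la)$ is concave in $\la$, and
$\Re P(e^{\la+i\theta})\ge P(e^\la)+\delta|\theta|^2$. We take $W=\{\la:P(e^\la)\ge0\}$.

Let $q_a>0$, and put
$$
\ell(z,w)=1-\beta_1z-\beta_2w,\qquad \beta_1=\frac{bq_a}{a(q_a+2c^2)},\quad\beta_2=\frac{cq_a}{a(q_a+2b^2)}.
$$
By comparing coefficients,
$$
P(z,w)=\frac{2a^2q_bq_c}{q_a}\Bigl[\ell(z,w)\,\ell(z^{-1},w^{-1})-\vartheta\Bigr],\qquad
\vartheta=\frac{\Theta^2S}{2a^2q_b^2q_c^2}\ge0.
$$
We have $\beta_1+\beta_2<1$. This is clear if $a\ge b+c$. Otherwise $q_a<2bc$, and then $\beta_1+\beta_2<(b^2+c^2)/(a(b+c))<1$. Let
$$
W=\bigl\{\la:\ \ell(e^{\la})\ge0,\ \ell(e^{-\la})\ge0,\ \ell(e^\la)\ell(e^{-\la})\ge\vartheta\bigr\}.
$$
This set is compact, and it contains $0$ because $P(1,1)\ge0$. It is convex because the geometric mean of two non-negative concave functions is concave. Claim (a) is immediate. Claims (b) and (c) hold since $\Re\ell(e^{\pm(\la+i\theta)})\ge\ell(e^{\pm\la})+\delta'|\theta|^2$ on $W$, for some $\delta'>0$.
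\end{proof}

The matrix $\wh K(0)$ is antisymmetric of even order. If it is singular, its corank is at least $2$, and its adjugate vanishes. By (c), therefore, $\|\wh K(i\theta)^{-1}\|=O(1/|\theta|)$, which is integrable. With $\int$ denoting the average over $[-\pi,\pi]^2$, the kernel
$$
K^{-1}(x,y)=\int\wh K(i\theta)^{-1}e^{i\theta\cdot(x-y)}
$$
is a bounded, translation-invariant inverse of $K$.

\section{The cost of moving a defect}\label{sec:defect}

The ratio in \eqref{eq:Kbound} is a disorder correlation in the sense of Kadanoff and Ceva \cite{KC}. We bound it uniformly in the boundary condition. For $v\in\La_m$, let
$$
\rho_m(v)=\max_Y\,\log\frac{Z_m(Y\oplus v)}{Z_m(Y\oplus0)},
$$
the maximum being over odd subsets $Y$ of $\pd\La_m$. By \eqref{eq:conv},
\begin{equation}\label{eq:step}
Z_n\bigl(X\oplus(x+v)\bigr)\le e^{\rho_m(v)}Z_n(X\oplus x)
\end{equation}
whenever $x+\La_m$ is contained in $\La_n$ and is disjoint from $X$. It follows that $\rho_m$ decreases to a limit $\rho$, and that $\rho$ is subadditive. We have $|\rho(v)|=O(|v|)$ by Lemma \ref{lem:move}. Also $\rho(-v)=\rho(v)$, since a half-turn about the centre of a face preserves the weights. Therefore
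$$
N(v)=\lim_{k\to\oo}\frac{\rho(kv)}k
$$
exists, satisfies $N\le\rho$, and extends to a seminorm on $\RR^2$.

\begin{lemma}\label{lem:N}
For $\eps>0$, there exists $C_\eps\ge1$ such that
$$
Z_n(X\oplus y)\le C_\eps\,e^{N(y-x)+\eps|y-x|}\,Z_n(X\oplus x)
$$
for all $n$, all $x,y\in\La_{n/2}$, and all $X$ with $|X\cap\La_n|\le2$.
\end{lemma}

\begin{proof}
We may take $\eps$ small and, by Lemma \ref{lem:move}, $n$ large. Choose $m$ and finitely many vectors $v\in\La_m$, with $\eps$-dense directions, such that $\rho_m(v)\le N(v)+\eps|v|$ for each of them. Move the defect from $x$ by repeated steps of the vector whose direction is closest to $y-x$, until it is within $O(\eps)|y-x|+O_\eps(1)$ of $y$. We may apply \eqref{eq:step} to all but $O_\eps(1)$ of the steps, the exceptions being those near $X$. Lemma \ref{lem:move} deals with the exceptions and with the remaining distance. This gives the claim with $O(\eps)$ in place of $\eps$.
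\end{proof}

The next lemma provides boundary conditions under which a pair of defects is as unlikely as $N$ permits, for all positions of the second defect at once.

\begin{lemma}\label{lem:sat}
Let $N$ be differentiable at $p\ne0$, with gradient $\la$, and let $\eps>0$. For all large $n$, there exists an even $Y\subseteq\pd\La_n$ such that
$$
Z_n(Y\oplus0\oplus v)\le e^{2\eps n-|\la\cdot v|}Z_n(Y),\qquad v\in\La_n.
$$
\end{lemma}

\begin{proof}
Since $N$ is homogeneous, we may replace $p$ by a large multiple, so that $|p|_\oo\ge2$ and $N(p+u)\le N(p)+\la\cdot u+\eps$ for $u\in[-1,1]^2$. Let $y$ be a lattice point nearest to $np$, and let $m$ be much larger than $|y|$. Since $\rho_m\ge N$, there exists an odd $Y'\subseteq\pd\La_m$ such that $X=Y'\oplus2y$ satisfies
$$
Z_m(X)\ge e^{2N(y)}Z_m(Y'\oplus0).
$$
Let $v\in\La_n$, and add defects at $y$ and $y+v$ to $X$. By Lemma \ref{lem:N}, we may move one of them to $2y$, where it cancels, and the other to $0$. Taking the better of the two choices,
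\begin{align*}
Z_m\bigl(X\oplus y\oplus(y+v)\bigr)&\le\exp\Bigl\{N(y)+\min_\pm N(y\pm v)+o(n)\Bigr\}Z_m(Y'\oplus0)\\
&\le\exp\bigl\{-|\la\cdot v|+\eps n+o(n)\bigr\}Z_m(X),
\end{align*}
uniformly in $v$ and $m$.

The box $y+\La_n$ is disjoint from $X$. By \eqref{eq:conv}, the ratio $Z_m(X\oplus y\oplus(y+v))/Z_m(X)$ is therefore the mean of $Z_n(Y\oplus0\oplus v)/Z_n(Y)$ under a law for $Y$ that does not depend on $v$. Multiply by $e^{|\la\cdot v|}$ and sum over $v\in\La_n$. The sum has mean at most $e^{2\eps n}$ for large $n$, and so is at most $e^{2\eps n}$ for some $Y$.
\end{proof}

\begin{proposition}\label{prop:NW}
If $\la\in\RR^2$ satisfies $\la\cdot v\le N(v)$ for all $v$, then $\la\in W$.
\end{proposition}

\begin{proof}
It suffices to show that every gradient $\la=\nabla N(p)$ lies in $W$. For then $N(p)=\la\cdot p$ is at most the support function of $W$ at almost every $p$, and hence at every $p$.

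Suppose that $\la=\nabla N(p)\notin W$. We construct a solution of $K\Psi=0$ that is incompatible with Lemma \ref{lem:sat}. By Lemma \ref{lem:W}(a), the entire function $\kappa\mapsto P(e^{\kappa\la})$ has a zero $t\in[0,1)$. By Lemma \ref{lem:W}(c), it is not identically zero. Let $\mathcal C$ be a small circle about $t$, with no other zero on or inside it, such that $|\kappa|\le r<1$ on $\mathcal C$. Let $\la^\perp$ be $\la$ rotated through a right angle, and let $\zeta=\kappa\la+is\la^\perp$. Choose $s_0>0$ such that $P(e^\zeta)\ne0$ for $\kappa\in\mathcal C$ and complex $|s|\le2s_0$. For fixed $x_0\in\ZZ^2$, define
$$
\Psi_s(x)=\oint_{\mathcal C}e^{\zeta\cdot(x+x_0)}\wh K(\zeta)^{-1}\,d\kappa,\qquad x\in\ZZ^2.
$$
This is analytic in $s$, it satisfies $K\Psi_s=0$ by Cauchy's theorem, and
$$
\|\Psi_s(x)\|=O\bigl(\exp\{r|\la\cdot x|-(\Im s)\,\la^\perp\cdot x\}\bigr).
$$
The matrix $\wh K(\kappa\la)^{-1}$ has a pole at $t$. Hence $\Psi_0(0)$ is $e^{t\la\cdot x_0}$ times a non-zero polynomial in $\la\cdot x_0$, and we may choose $x_0$ such that $\Psi_0(0)\ne0$. Let
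$$
\Psi(x)=\int_{-s_0}^{s_0}e^{-ns^2}\Psi_s(x)\,ds,
$$
so that $K\Psi=0$ and $\sqrt{n/\pi}\,\Psi(0)\to\Psi_0(0)$ as $n\to\oo$.

Let $\eta=\min\{s_0/2,\,1-r,\,|\la|/4\}$. Deform the path of integration into three sides of a rectangle, the middle side having $\Im s=\pm\eta$ with the sign of $\la^\perp\cdot x$. This gives
$$
e^{-|\la\cdot x|}\|\Psi(x)\|=O\Bigl(e^{n\eta^2-\eta(|\la\cdot x|+|\la^\perp\cdot x|)}+e^{-n(s_0^2-\eta^2)}\Bigr),
$$
which is $O(e^{-n\eta^2})$ when $|x|\ge n/2$.

Let $R$ be the range of $K$, and let $\Phi$ equal $\Psi$ on $\La_{n-R}$ and $0$ elsewhere. Then $K\Phi$ is supported on $\La_n\setminus\La_{n-2R}$, and $\Phi=K_\Ga^{-1}K\Phi$ for any $n$-box $\Ga$. Choose $\Ga$ with $Y(\Ga)$ as in Lemma \ref{lem:sat}, where $2\eps<\eta^2$. By \eqref{eq:Kbound},
$$
\|\Psi(0)\|\le\sum_{x\in\La_n}\|K_\Ga^{-1}(0,x)\|\,\|K\Phi(x)\|=O\bigl(ne^{(2\eps-\eta^2)n}\bigr).
$$
This is a contradiction for large $n$.
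\end{proof}

\section{Infinite-volume limits}\label{sec:limit}

\begin{theorem}\label{thm:K}
For any vertices $u,v$ of $\HH_\Delta$, we have $K_\Ga^{-1}(u,v)\to K^{-1}(u,v)$ as $n\to\oo$, uniformly over $n$-boxes $\Ga$.
\end{theorem}

Let $\Ga_j$ be $n_j$-boxes with $n_j\to\oo$. By \eqref{eq:Kbound} and Lemma \ref{lem:N}, $K_{\Ga_j}^{-1}$ converges pointwise along a subsequence. The limit $G$ is antisymmetric, and satisfies $KG=I$ and
\begin{equation}\label{eq:G}
\|G(x,y)\|\le C_1e^{\omega(x-y)},\qquad \omega(v):=N(v)+\inf_{\eps>0}\bigl(\log C_\eps+\eps|v|\bigr).
\end{equation}
We show in two steps that $G=K^{-1}$, and this proves the theorem.

\subsection{Translation invariance}

We use a theorem of Gelfand (see \cite{AR}): if an element $g$ of a unital Banach algebra has spectrum $\{1\}$, and $\sup_{k\in\ZZ}\|g^k\|<\oo$, then $g=1$.

The infimum in \eqref{eq:G} is a non-negative concave function of $|v|$, and is $o(|v|)$. Thus $\omega$ is subadditive, and $\omega(kv)/k\to N(v)$. Let $\mathcal A$ be the convolution algebra of functions on $\ZZ^2\times\ZZ^2$ with finite norm $\sum|F(x,y)|e^{\omega(x-y)}$. A character of $\mathcal A$ sends the unit mass at $(x,y)$ to $e^{\zeta\cdot x+\zeta'\cdot y}$, where $\Re(\zeta\cdot x+\zeta'\cdot y)\le N(x-y)$ for all $x,y$. Hence $\Re\zeta'=-\Re\zeta$, and both vectors lie in $W$ by Proposition \ref{prop:NW}.

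Let $H=G-K^{-1}$, so that $KH=0$. Apply the adjugate of $K$, viewed as a matrix of Laurent polynomials in the shifts. We find that each of the $16^2$ entries of $H(x,y)$ is annihilated by $P$ acting through shifts of $x$. By antisymmetry, the same holds for shifts of $y$. By \eqref{eq:G}, each entry is therefore a bounded linear functional on $\mathcal A/\mathcal I$, where $\mathcal I$ is the closed ideal generated by these two copies of $P$.

If $\mathcal I=\mathcal A$, then $H=0$. Otherwise, any character of $\mathcal A/\mathcal I$ has $P(e^\zeta)=P(e^{\zeta'})=0$. By Lemma \ref{lem:W}(b), we may take $\zeta$ and $\zeta'$ real, so that $\zeta+\zeta'=0$. The unit mass at $(v,v)$ thus has spectrum $\{1\}$ in $\mathcal A/\mathcal I$. Its positive and negative powers are bounded, and so it equals $1$. In either case,
\begin{equation}\label{eq:ti}
G(x+v,y+v)=G(x,y),\qquad x,y,v\in\ZZ^2.
\end{equation}

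\subsection{Identification of the limit}

This step adapts the classical argument that differentiability of the free energy determines translation-invariant states. Fix distinct vertices $u,v$ in cells of $\La_m$, and let $L=2m+3$. Let $J_n$ be the set of $k\in L\ZZ^2$ with $k+\La_{m+1}\subseteq\La_n$. Let $V_k$ be the antisymmetric matrix with entry $1$ at $(u+k,v+k)$, entry $-1$ at $(v+k,u+k)$, and no other non-zero entries.

A dimer configuration of an $n$-box $\Ga$ determines, for each $k\in J_n$, a translate $\Ga(k)$ by $k$ of an $m$-box. Its deleted terminals are those matched to vertices of $\VV$ outside $k+U_m$. Let $O_k=K_{\Ga(k)}^{-1}(v+k,u+k)$. This is a bounded local function of the configuration, since there are only finitely many $m$-boxes. We claim that
\begin{equation}\label{eq:prod}
\Pf\Bigl(K_\Ga+\sum_{k\in J_n}t_kV_k\Bigr)=\Pf K_\Ga\cdot E_\Ga\prod_{k\in J_n}(1+t_kO_k).
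\end{equation}
To see this, group the terms of the Pfaffian according to the partners of those vertices of $U_n$ that lie in no $k+U_m$. Each group is a multiple of the Pfaffian of a block-diagonal matrix, whose blocks are the $K_{\Ga(k)}+t_kV_k$ and the remaining gadgets. If some block has odd order, the group vanishes identically. Otherwise each $\Pf K_{\Ga(k)}$ is non-zero, and the group equals its value at $t_k\equiv0$ times $\prod(1+t_kO_k)$. At $t_k\equiv0$ all terms have the same sign, and \eqref{eq:prod} follows.

In particular, $E_\Ga O_k=K_\Ga^{-1}(v+k,u+k)$. Let $V=\sum_kV_k$, and let $t$ be real and small. By \eqref{eq:prod} and Jensen's inequality,
$$
t\sum_{k\in J_n}E_\Ga O_k\le\tfrac12\log|\det(K_\Ga+tV)|-\log Z_n(Y(\Ga))+O(t^2)|J_n|.
$$
For large $j$, the pointers of $\Ga_j$ on $U_n$ are distributed as a mixture of $n$-boxes. Letting $j\to\oo$ and using \eqref{eq:ti},
\begin{equation}\label{eq:jensen}
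tG(v,u)\le\frac1{|J_n|}\max_\Ga\Bigl\{\tfrac12\log|\det(K_\Ga+tV)|-\log Z_n(Y(\Ga))\Bigr\}+O(t^2).
\end{equation}

Let $\wh K_L(\theta)$ be the symbol of $K$ for the period lattice $L\ZZ^2$. It is similar, by a unitary matrix, to a direct sum of $L^2$ values of $\wh K$ at imaginary arguments. So $\wh K_L^{-1}$ is integrable, and $\int\log|\det\wh K_L|=L^2\int\log P(e^{i\theta})$.

The matrix $K_\Ga+tV$ agrees with a periodic operator of finite range, except in $O(n)$ rows and columns. By the method of moments, the empirical law of its singular values converges, uniformly in $\Ga$, to that given by the symbol. Since $\log$ is a decreasing limit of continuous functions on $[0,\oo)$,
$$
\limsup_{n\to\oo}\frac1{|J_n|}\max_\Ga\log|\det(K_\Ga+tV)|\le\int\log|\det(\wh K_L+tV_0)|.
$$
Next consider the torus of side $2n+3$. By \eqref{eq:conv} and Lemma \ref{lem:move}, its dimer partition function is at most $e^{O(n)}Z_n(Y)$, for every even $Y\subseteq\pd\La_n$. It is at least the modulus of the antiperiodic Kasteleyn Pfaffian, namely $\prod P(z,w)^{1/2}$ over $z^{2n+3}=w^{2n+3}=-1$. By Lemma \ref{lem:W}(c), the Riemann sums of $\log P$ converge, whence
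$$
\liminf_{n\to\oo}\frac1{|J_n|}\min_Y\log Z_n(Y)\ge\tfrac12\int\log|\det\wh K_L|.
$$
Substituting into \eqref{eq:jensen},
$$
tG(v,u)\le\tfrac12\int\log|\det(I+t\wh K_L^{-1}V_0)|+O(t^2).
$$
As $V_0$ has rank $2$, the integrand is at most $2|t|\,\|\wh K_L^{-1}\|$. Divide by $|t|$, let $t\to0$ from either side, and apply Fatou's lemma to obtain
$$
\pm G(v,u)\le\pm\tfrac12\Re\int\tr(\wh K_L^{-1}V_0)=\pm K^{-1}(v,u).
$$
Theorem \ref{thm:K} is proved.

\subsection{Gibbs measures}

\begin{corollary}\label{cor:two}
Let $\mu$ be an extremal Gibbs measure. Then $\mu$ and $\bar\mu$, which may coincide, are the only extremal Gibbs measures, and $\mu_\oo=\frac12(\mu+\bar\mu)$.
\end{corollary}

\begin{proof}
An even local function is a local function of the pointers. By Theorem \ref{thm:K} and the Pfaffian formula for probabilities, it has the same mean under all Gibbs measures. Thus $\nu+\bar\nu=2\mu_\oo$ for every Gibbs measure $\nu$. Distinct extremal Gibbs measures are mutually singular \cite[Chap.\ 7]{Geo}, and the claim follows.
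\end{proof}

We recall also from \cite[Chap.\ 7]{Geo} that every Gibbs measure is a mixture of extremal ones, and that extremal measures are tail trivial.

\section{The transfer matrix}\label{sec:tm}

In this section $a,b,c$ are in arbitrary order, so the results apply in each of the three lattice directions.

\subsection{Ising representation}

As in \cite[Sect.\ 4]{GL}, let
$$
A=\frac{a-b-c}{a+b+c},\qquad B=\frac{b-a-c}{a+b+c},\qquad C=\frac{c-a-b}{a+b+c}.
$$
If $ABC\ne0$, choose complex $\eps_s$ with $\eps_b\eps_c=A$, $\eps_a\eps_c=B$, $\eps_a\eps_b=C$, and let $t_s=\eps_s^2$. The weight of a vertex whose edges have states $\si_a,\si_b,\si_c$ is proportional to
\begin{equation}\label{eq:star}
1+A\si_b\si_c+B\si_a\si_c+C\si_a\si_b=\tfrac12\sum_{\xi=\pm1}\prod_{s=a,b,c}(1+\eps_s\xi\si_s).
\end{equation}
Summing over the edge-states leaves spins $\xi$ on the vertices, with weight $1+t_s\xi_x\xi_y$ for each edge $xy$ of type $s$. The $t_s$ are real, and have the sign of $ABC$. In the polygon expansion of this Ising model on a torus, every term is non-negative, since $\HH$ is bipartite.

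Draw the $c$-edges vertically, so that they form horizontal \emph{rows}, and wrap $\HH$ onto a cylinder with an even number $n$ of edges in each row. The transfer matrix $T$ between successive rows acts on functions on $\{-1,1\}^n$. Up to a positive constant,
$$
T=ET_0E,\qquad T_0(\xi,\xi')=\prod_{j=1}^n(1+t_a\xi_j\xi'_{j-1})(1+t_b\xi_j\xi'_j),
$$
where $\xi_0'=\xi_n'$, and $E$ multiplies each monomial of degree $k$ by $\eps_c^k$. All entries of $T$ are positive, since the states may alternate along the zigzag between two rows.

Define $\wt T_0$ and $\wt T$ in the same way but with $\xi_0'=-\xi_n'$. Thus the ends of one $a$-edge read its state with opposite signs. The entries of $T$ and $\wt T$ are polynomials in $A,B,C$, and those of $\wt T$ are non-negative. Let $T_+$ equal $T$ on even functions and $\wt T$ on odd functions, and let $T_-$ be the reverse.

\subsection{Diagonalization}

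We follow \cite{Kau,SML}. Let $\sZ_j$ multiply by the $j$th coordinate, let $\sX_j$ reverse it, and let
$$
\sP_j=\sZ_j\sX_1\cdots\sX_{j-1},\qquad\sQ_j=\sP_j\sX_j.
$$
These operators anticommute, with $\sP_j^*=\sP_j$, $\sQ_j^*=-\sQ_j$, and $\sP_j^2=-\sQ_j^2=1$. Also $\sQ_j\sP_{j+1}=\sZ_j\sZ_{j+1}$. For $|z|=1$, let $\sP(z)=n^{-1/2}\sum_jz^j\sP_j$, define $\sQ(z)$ likewise, and put
\begin{align*}
d(z)&=A^2-B^2C^2+(B^2-A^2C^2)z,\\
\phi(z)&=|1-C^2z|^2+|A^2+B^2z|^2,\\
g(z)&=1+C^4-A^4-B^4-(C-AB)^2z-(C+AB)^2z^{-1}.
\end{align*}
One checks that $\phi^2-|g|^2=4|d|^2$. Let $\varphi=g/|g|$, with $\varphi(1)=1$ if $g(1)=0$, and
$$
\eta^*(z)=\tfrac12\bigl(\varphi(z)\sP(z)+\sQ(z)\bigr),\qquad\chi(z)=\frac{2d(\bar z)}{\phi(z)+|g(z)|}.
$$
Note that $|\chi|^2=(\phi-|g|)/(\phi+|g|)$. The $\eta^*(z)$ with $z^n=\mp1$, and their adjoints $\eta(z)$, satisfy the canonical anticommutation relations. Let $\Om_\pm$ be the unit vector annihilated by these $\eta(z)$.

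\begin{lemma}\label{lem:diag}
Let $A,B,C$ be real with $|C|<1$, and suppose $g(z)\ne0$ for $z\ne1$. The vectors
$$
\Om_\pm^\Xi=\prod_{z\in\Xi}\eta^*(z)\,\Om_\pm,\qquad\Xi\subseteq\{z:z^n=\mp1\},
$$
form an orthonormal eigenbasis of $T_\pm$, with eigenvalues $L_\pm\prod_{z\in\Xi}\chi(z)$ for some constant $L_\pm$. The function $\Om_+$ is even. If $g(1),g(-1)>0$, then so is $\Om_-$.
\end{lemma}

\begin{proof}
Take $A,B,C$ generic at first. Let $F_j$ be the kernel $T_0$ with $\xi_1,\dots,\xi_j$ reversed, and let $F_j'$ be $\wt T_0$ with $\xi'_1,\dots,\xi'_{j-1}$ reversed. Then
$$
\sP_jT_0=\xi_jF_{j-1},\quad\sQ_jT_0=\xi_jF_j,\quad\wt T_0\sP_j=\xi'_jF'_j,\quad\wt T_0\sQ_j=-\xi_j'F'_{j+1}.
$$
The kernels $F_{j-1}$ and $F_j'$ differ only in the sign of $t_a$ in the factor $1+t_a\xi_j\xi'_{j-1}$. The kernels $F_j'$ and $F_j$ differ only in the sign of $t_b$ in the factor $1+t_b\xi_j\xi'_j$. Let $\mc_s=(1-t_s^2)/(1+t_s^2)$ and $\ms_s=2t_s/(1+t_s^2)$. Comparing these single factors gives
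\begin{align*}
\xi_jF_j'&=\mc_a\sP_jT_0+\ms_a\wt T_0\sQ_{j-1}=\mc_b\sQ_jT_0+\ms_b\wt T_0\sP_j,\\
\xi_j'F_j&=\ms_a\sP_{j+1}T_0-\mc_a\wt T_0\sQ_j=\mc_b\wt T_0\sP_j-\ms_b\sQ_jT_0.
\end{align*}
The same relations hold with $T_0$ and $\wt T_0$ exchanged. At the seam, they hold on the subspaces used in $T_\pm$ if we put $\sP_{n+1}=\mp\sP_1$ and $\sQ_0=\mp\sQ_n$.

Now $E(\sP_j\pm\sQ_j)=\eps_c^{\pm1}(\sP_j\pm\sQ_j)E$. Let $z^n=\mp1$, and let $\psi$ be the column vector with entries $\sP(z)+\sQ(z)$ and $\sP(z)-\sQ(z)$. Summing the above relations against $z^j$,
$$
\begin{pmatrix}t_c(\mc_a-\mc_b)&\mc_a+\mc_b\\ t_c(\ms_a\bar z+\ms_b)&\ms_a\bar z-\ms_b\end{pmatrix}\psi T_\pm
=\begin{pmatrix}\ms_b-\ms_az&t_c(\ms_b+\ms_az)\\ \mc_a+\mc_b&t_c(\mc_b-\mc_a)\end{pmatrix}T_\pm\psi.
$$
Multiply by the adjugate of the first matrix and by $-\frac14(1+t_a^2)(1+t_b^2)$ to obtain
$$
d(\bar z)\,\psi T_\pm=\mathcal M\,T_\pm\psi,\qquad
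\mathcal M=\begin{pmatrix}|1-C^2z|^2&ABC(z-\bar z)\\-ABC(z-\bar z)&|A^2+B^2z|^2\end{pmatrix}.
$$
Since $\det\mathcal M=|d|^2$, we have also $\operatorname{adj}(\mathcal M)\,\psi T_\pm=d(z)T_\pm\psi$. Both identities are polynomial in $A,B,C$, and so they hold for all real values.

In the basis $\sP(z),\sQ(z)$, the matrix $2\mathcal M$ becomes
$\bigl(\begin{smallmatrix}\phi&\bar g\\ g&\phi\end{smallmatrix}\bigr)$. The first identity at $z$ and the second at $\bar z$ therefore give
$$
T_\pm\eta^*(z)=\chi(z)\,\eta^*(z)T_\pm,\qquad\eta(z)T_\pm=\chi(z)\,T_\pm\eta(z).
$$
By the second equation, $T_\pm\Om_\pm$ is a multiple of $\Om_\pm$. The first then gives the other eigenvalues.

Finally, $\Om_\pm$ is either even or odd. Its parity is unchanged as the values $\varphi(z)=\overline{\varphi(\bar z)}$ at non-real $z$ are deformed continuously to $1$. When $\varphi\equiv1$, it is the constant function.
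\end{proof}

\subsection{Consequences for the 1-2 model}

Substituting for $A,B,C$, we find that $-zg(z)$ is a positive multiple of
$$
h(z)=q_c^2-4ab(S+2c^2)z+4a^2b^2z^2.
$$
The roots of $h$ are $z_\pm=(\sqrt S\pm\sqrt2\,c)^2/(2ab)$, and $z_+>1$. Furthermore,
\begin{equation}\label{eq:h}
\begin{gathered}
h(1)=D\bigl[(a-b)^2+c^2+2c(a+b)\bigr],\qquad q_c^2-4a^2b^2=\Theta,\\
h(1)h(-1)=\Theta^2-128a^2b^2c^2S.
\end{gathered}
\end{equation}
So $z_--1$ has the sign of $D$, and $g$ has no zero on the unit circle except at $z=1$ when $D=0$.

By Lemma \ref{lem:diag}, $T$ is normal, and $\Om_+$ is its Perron vector, with eigenvalue $L_+$. On the infinite cylinder, the rows form a stationary Markov chain with one-row law $\Om_+^2$. Its transition operator is unitarily equivalent to $T/L_+$, through multiplication by $\Om_+$. Any limit of these measures as $n\to\oo$ is a Gibbs measure invariant under $\si\mapsto-\si$, and hence equals $\mu_\oo$ by Corollary \ref{cor:two}.

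\begin{proposition}\label{prop:gap}
Let $D\ne0$. There exists $r<1$ with the following property. Let $F$ and $F'$ be local functions bounded by $1$, depending respectively on the edges in or below row $0$, and in or above row $k$. If $D<0$, or if $F$ and $F'$ are even, then
$$
|\langle FF'\rangle-\langle F\rangle\langle F'\rangle|\le r^k.
$$
\end{proposition}

\begin{proof}
Let $r=\max_{|z|=1}|\chi(z)|<1$. By Lemma \ref{lem:diag}, $T/L_+$ has norm at most $r$ on the even functions orthogonal to $\Om_+$.

If $D<0$, then $g(\pm1)>0$, and $\Om_-$ is even. The odd functions are then spanned by the $\Om_-^\Xi$ with $|\Xi|$ odd, so that $T$ has norm at most $r|L_-|$ on them. Moreover $L_-$ is an eigenvalue of $\wt T$. We have $\tr\wt T^m\le\tr T^m$, since the two polygon expansions differ only in signs (and by continuity if $ABC=0$). As both matrices are non-negative, it follows that $|L_-|\le L_+$.

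The claim holds on the cylinder by the Markov property, and we let $n\to\oo$.
\end{proof}

\begin{proposition}\label{prop:row}
Let $e,f$ be $c$-edges that are $k$ steps apart in one row. As $k\to\oo$,
$$
q_c^2\langle\si_e\si_f\rangle\ \begin{cases}\to M^2>0&\text{if }D>0,\\ \sim G_0\bigl(4ab(S+2c^2)\Theta^3\bigr)^{1/4}k^{-1/4}&\text{if }D=0.\end{cases}
$$
\end{proposition}

\begin{proof}
On the cylinder, the correlation is the expectation of $\sQ_1\sP_2\cdots\sQ_k\sP_{k+1}$ in the state $\Om_+$. In this state, $\sP_i\sP_j$ and $\sQ_i\sQ_j$ have expectation $0$ for $i\ne j$, and $\sQ_i\sP_{j+1}$ has expectation $-n^{-1}\sum_{z^n=-1}z^{j-i+1}\varphi(z)$. Apply Wick's theorem, and let $n\to\oo$. We find that $\langle\si_e\si_f\rangle$ is the $k\times k$ Toeplitz determinant with symbol
$$
\frac{h(z)}{|h(z)|}=\frac{(1-\alpha z)(1-\beta z)}{|(1-\alpha z)(1-\beta z)|},\qquad\alpha=\frac1{z_+},\quad\beta=\frac1{z_-}.
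$$
If $\beta<1$, then by the strong Szeg\H o theorem this determinant converges to
$$
\bigl[(1-\alpha^2)(1-\beta^2)(1-\alpha\beta)^2\bigr]^{1/4}.
$$
If $\beta=1$, the symbol has a single Fisher--Hartwig jump with exponent $\frac12$. The determinant is then asymptotic to
$$
G_0\bigl[(1-\alpha^2)(1-\alpha)^2\bigr]^{1/4}k^{-1/4};
$$
see \cite{Wu,ES} and the survey \cite{DIK}.

By \eqref{eq:h}, $1-\alpha\beta=\Theta/q_c^2$ and $(1-\alpha^2)(1-\beta^2)=h(1)h(-1)/q_c^4$. When $\beta=1$, we have $1+\alpha=4ab(S+2c^2)/q_c^2$. The claims follow.
\end{proof}

\section{Proof of Theorem \ref{thm:main}($\mathrm b$)}\label{sec:crit}

Let $a\ge b\ge c$ and $D=0$, so that $A^2+B^2+C^2=1$. We may take $\eps_a<0$ and $0<\eps_b,\eps_c<1$, and then $2\eps_s/(1+t_s)=-\sqrt\Theta/q_s$. Summing over the edge-states in \eqref{eq:star}, we have on the cylinder that
\begin{equation}\label{eq:four}
q_eq_f\langle\si_e\si_f\rangle=\tfrac14\Theta\sum_{x\in e,\ y\in f}\langle\xi_x\xi_y\rangle,\qquad e\ne f.
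\end{equation}
The terms on the right are non-negative, by the polygon expansion. Since $t_a>1$, they are not correlations of a ferromagnet. We compare them with those of a ferromagnet whose transfer matrix has the same eigenvectors.

Let $x$ be an end of a vertical edge, and let $y$ be an end of the vertical edge $k\ge1$ rows higher and $j$ steps along. Then $\langle\xi_x\xi_y\rangle$ is a matrix element of $(T/L_+)^k\mathsf S^j$, where $\mathsf S$ is the rotation of the row by one step. It is taken between two of the vectors $E^{\pm1}\sZ_1E^{\mp1}\Om_+$, the choice depending on which ends $x$ and $y$ are. These vectors are odd, and their norms are bounded in $n$.

On odd functions, $T=T_-$, and conjugation by $\mathsf S$ shifts the indices of products of two $\sP$s or $\sQ$s periodically. With the appropriate orientation, $\mathsf S$ therefore multiplies an odd $\Om_-^\Xi$ by $\prod_{z\in\Xi}z$, up to a unimodular factor independent of $\Xi$. Hence
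\begin{equation}\label{eq:spec}
\langle\xi_x\xi_y\rangle=r_n^k\,\biggl|\sum_\Xi\nu(\Xi)\prod_{z\in\Xi}z^j\chi(z)^k\biggr|,\qquad r_n=\frac{|L_-|}{L_+},
\end{equation}
where $\sum|\nu(\Xi)|=O(1)$, and $\nu$ depends only on $n$, $\eps_c$, $\varphi$, and the choice of ends. Since $\chi(1)=1$, the number $L_-$ is an eigenvalue of $T$, and so $r_n\le1$.

Whenever $A^2+B^2+C^2=1$ and $t_c>0$, we have
\begin{equation}\label{eq:gcrit}
-zg(z)=(C+AB)^2(1-z)(1-\alpha z),\qquad\alpha=\Bigl(\frac{1-t_c}{1+t_c}\Bigr)^2.
\end{equation}
Thus $\varphi$ depends on $t_c$ alone. Consider the model \eqref{eq:star} with the same $\eps_c$, but with $\eps_a=\eps_b=\sqrt{t^\circ}$, where $t^\circ\in(0,1)$ solves $(t^\circ)^2+2t^\circ t_c=1$. We mark its quantities with $\circ$. It satisfies \eqref{eq:spec} with the \emph{same} $\nu$, and with $\chi^\circ$ and $r_n^\circ\le1$ in place of $\chi$ and $r_n$.

The spins $\xi$ of this model form a critical ferromagnet on a periodic isoradial embedding of $\HH$. Such a model has a unique Gibbs measure, and by \cite[Thm 1.1]{CIM} its two-point function is asymptotic to a positive constant times $|x-y|^{-1/4}$. Here the distance is measured in that embedding, and the asymptotics are uniform in the direction.

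By \eqref{eq:gcrit} and the definition of $\chi$, there exist $\gamma_1,\delta>0$ and $\gamma_2\in\RR$ such that
$$
\chi(e^{i\theta})=e^{-\gamma_1|\theta|+i\gamma_2\theta+O(\theta^2)}\ \text{ as }\theta\to0,\qquad|\chi(e^{i\theta})|\le e^{-\delta|\theta|}\ \text{ for }|\theta|\le\pi.
$$
The same holds for $\chi^\circ$, with constants $\gamma_1^\circ,\gamma_2^\circ$. Given $(j,k)$ with $k$ large, choose integers $(j^\circ,k^\circ)$ such that
\begin{equation}\label{eq:lin}
\gamma_1^\circ k^\circ=\gamma_1k+O(1),\qquad j^\circ+\gamma_2^\circ k^\circ=j+\gamma_2k+O(1).
\end{equation}
For $z=e^{i\theta}$ and some $\delta'>0$, both $z^j\chi^k$ and $z^{j^\circ}(\chi^\circ)^{k^\circ}$ have modulus at most $e^{-2\delta'k|\theta|}$. Their difference is
$$
O\bigl((|\theta|+k\theta^2)e^{-2\delta'k|\theta|}\bigr)=O\bigl(|\theta|e^{-\delta'k|\theta|}\bigr).
$$
Write $\mathcal E$ for the sum of $|\theta|$ over $\Xi$. By telescoping, the two products over $\Xi$ differ by $O(\mathcal Ee^{-\delta'k\mathcal E})=O(1/k)$. Thus the sums in \eqref{eq:spec} for the two models differ by $O(1/k)$, uniformly in $n$ and $j$.

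Let $n\to\oo$ along a subsequence on which $r_n$, $r_n^\circ$, and all the correlations converge. Then $r_n^\circ\to1$, since otherwise the ferromagnet would have exponential decay. Likewise $r_n\to1$, by \eqref{eq:four} and Proposition \ref{prop:row} applied to a row of another type. The relation \eqref{eq:lin} is an invertible linear map, up to bounded error. By \eqref{eq:four} and \cite{CIM}, there is therefore an inner-product norm $\|\cdot\|_c$ such that
$$
q_eq_f\langle\si_e\si_f\rangle\sim\|e-f\|_c^{-1/4},
$$
uniformly over directions bounded away from that of the $c$-rows.

The same argument applies to the $b$-rows, and gives a norm $\|\cdot\|_b$. The two norms agree on an open set of directions, and so they are equal. The asymptotic formula thus holds uniformly in all directions. An inner-product norm on $\RR^2$ is determined by its values in three directions, and these are given by Proposition \ref{prop:row} for the three types of row. This proves Theorem \ref{thm:main}(b).

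\section{Proofs of Theorems \ref{thm:main}($\mathrm a$, $\mathrm c$) and \ref{thm:gibbs}}\label{sec:end}

Let $\mu$ be an extremal Gibbs measure, and write $\si_I=\prod_{e\in I}\si_e$. By Corollary \ref{cor:two}, translations permute $\mu$ and $\bar\mu$, so that $\mu$ is invariant under $2\ZZ^2$. By tail triviality, for $|I|$ odd,
\begin{equation}\label{eq:odd}
\mu(\si_I)^2=\lim_{|x|\to\oo}\langle\si_I\si_{I+2x}\rangle.
\end{equation}
If these limits all vanish, then $\mu=\bar\mu$, and the Gibbs measure is unique.

When $a>b+c$, we use a cluster representation of Edwards--Sokal type \cite{EdS}. Let $\wt\si_e=\si_e$ for $a$-edges, and $\wt\si_e=-\si_e$ otherwise. The weight of a vertex equals
$$
(a-b-c)\,1\{\wt\si_a=\wt\si_b=\wt\si_c\}+b\,1\{\wt\si_a=\wt\si_b\}+c\,1\{\wt\si_a=\wt\si_c\}.
$$
On expanding the product of these weights on a torus, we obtain a random partition of the edges, whose classes receive independent uniform signs $\wt\si$. The mean of $\wt\si_e\wt\si_f$ is the probability that $e$ and $f$ are in the same class. If $I,I'$ are disjoint sets of odd size, the conditional mean of $\wt\si_I\wt\si_{I'}$ is $0$ or $1$, and it is $0$ unless some class meets both sets. Passing to the limit,
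\begin{equation}\label{eq:fk}
0\le\langle\wt\si_I\wt\si_{I'}\rangle\le\sum_{e\in I,\ f\in I'}\langle\wt\si_e\wt\si_f\rangle.
\end{equation}

\begin{proof}[Subcritical case]
Any edges $e,f$ are separated by at least $\delta|e-f|-O(1)$ rows of one of the three types, for some absolute $\delta>0$. Proposition \ref{prop:gap} therefore implies Theorem \ref{thm:main}(a). It implies also that the limits \eqref{eq:odd} vanish.
\end{proof}

\begin{proof}[Critical case]
By Theorem \ref{thm:main}(b) and \eqref{eq:fk}, the limits \eqref{eq:odd} vanish. This completes the proof of Theorem \ref{thm:gibbs}(a).
\end{proof}

\begin{proof}[Supercritical case]
By \eqref{eq:odd} and Proposition \ref{prop:row}, $|\mu(\si_e)|=M/|q_e|>0$ for every edge $e$. Hence $\mu\ne\bar\mu$. By \eqref{eq:fk} and tail triviality, for given $e$, the numbers $\mu(\wt\si_e)$ and $\mu(\wt\si_f)$ have the same sign for all sufficiently distant $f$. Thus all the $\mu(\wt\si_e)$ have the same sign. One of $\mu,\bar\mu$, which we call $\mu^+$, therefore satisfies $\mu^+(\si_e)=m_e:=M/q_e$ for all $e$. This property is preserved by translations, so $\mu^+$ is translation invariant. Theorem \ref{thm:gibbs}(b) follows by Corollary \ref{cor:two}.

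Finally, suppose that $e$ lies in or below row $0$, and $f$ in or above row $k$, for rows of some type. Let $e'$ and $f'$ be $a$-edges below row $0$ and above row $k$, respectively. By Proposition \ref{prop:gap},
$$
\bigl|\mu^+(\si_e\si_{e'}\si_f\si_{f'})-\mu^+(\si_e\si_{e'})\,\mu^+(\si_f\si_{f'})\bigr|\le r^k.
$$
Send first $e'$ and then $f'$ to infinity. By tail triviality,
$$
\frac{M^2}{q_a^2}\,\bigl|\langle\si_e\si_f\rangle-m_em_f\bigr|\le r^k,
$$
and Theorem \ref{thm:main}(c) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aiz} M. Aizenman, \emph{Translation invariance and instability of phase coexistence in the two-dimensional Ising system}, Commun. Math. Phys. \textbf{73} (1980), 83--94.

\bibitem{AR} G. R. Allan and T. J. Ransford, \emph{Power-dominated elements in a Banach algebra}, Studia Math. \textbf{94} (1989), 63--79.

\bibitem{CIM} D. Chelkak, K. Izyurov, and R. Mahfouf, \emph{Universality of spin correlations in the Ising model on isoradial graphs}, Ann. Probab. \textbf{51} (2023); arXiv:2104.12858.

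\bibitem{CV} L. Coquille and Y. Velenik, \emph{A finite-volume version of Aizenman--Higuchi theorem for the 2d Ising model}, Probab. Theory Related Fields \textbf{153} (2012), 25--44.

\bibitem{DIK} P. Deift, A. Its, and I. Krasovsky, \emph{Toeplitz matrices and Toeplitz determinants under the impetus of the Ising model}, Comm. Pure Appl. Math. \textbf{66} (2013), 1360--1438.

\bibitem{EdS} R. G. Edwards and A. D. Sokal, \emph{Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm}, Phys. Rev. D \textbf{38} (1988), 2009--2012.

\bibitem{ES} T. Ehrhardt and B. Silbermann, \emph{Toeplitz determinants with one Fisher--Hartwig singularity}, J. Funct. Anal. \textbf{148} (1997), 229--256.

\bibitem{Geo} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, de Gruyter, Berlin, 1988.

\bibitem{GM} A. Glazman and I. Manolescu, \emph{Structure of Gibbs measures for planar FK-percolation and Potts models}, arXiv:2106.02403.

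\bibitem{GL} G. R. Grimmett and Z. Li, \emph{Critical surface of the 1-2 model}, Int. Math. Res. Not. (2018); arXiv:1506.08406.

\bibitem{GLp} G. R. Grimmett and Z. Li, \emph{Critical surface of the hexagonal polygon model}, J. Stat. Phys. \textbf{163} (2016); arXiv:1508.07492.

\bibitem{GLr} G. R. Grimmett and Z. Li, \emph{The 1-2 model}, In the Tradition of Ahlfors--Bers VII, Contemp. Math., Amer. Math. Soc., 2017; arXiv:1507.04109.

\bibitem{Hig} Y. Higuchi, \emph{On the absence of non-translation invariant Gibbs states for the two-dimensional Ising model}, Random Fields (Esztergom, 1979), North-Holland, 1981, 517--534.

\bibitem{KC} L. P. Kadanoff and H. Ceva, \emph{Determination of an operator algebra for the two-dimensional Ising model}, Phys. Rev. B \textbf{3} (1971), 3918--3939.

\bibitem{Kas} P. W. Kasteleyn, \emph{Dimer statistics and phase transitions}, J. Math. Phys. \textbf{4} (1963), 287--293.

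\bibitem{Kau} B. Kaufman, \emph{Crystal statistics. II}, Phys. Rev. \textbf{76} (1949), 1232--1243.

\bibitem{Ken} R. Kenyon, \emph{Local statistics of lattice dimers}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33} (1997), 591--618.

\bibitem{KS} Sh. Khachatryan and A. Sedrakyan, \emph{Critical properties of the two-dimensional fully anisotropic Ising model on various lattices}, arXiv:2608.16949.

\bibitem{Li} Z. Li, \emph{1-2 model, dimers, and clusters}, Electron. J. Probab. \textbf{19} (2014).

\bibitem{Naya} S. Naya, \emph{On the spontaneous magnetizations of honeycomb and kagom\'e Ising lattices}, Progr. Theoret. Phys. \textbf{11} (1954), 53--62.

\bibitem{SML} T. D. Schultz, D. C. Mattis, and E. H. Lieb, \emph{Two-dimensional Ising model as a soluble problem of many fermions}, Rev. Modern Phys. \textbf{36} (1964), 856--871.

\bibitem{SB} M. Schwartz and J. Bruck, \emph{Constrained codes as networks of relations}, IEEE Trans. Inform. Theory \textbf{54} (2008), 2179--2195.

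\bibitem{Ste} J. Stephenson, \emph{Ising-model spin correlations on the triangular lattice. IV}, J. Math. Phys. \textbf{11} (1970), 420--431.

\bibitem{dTR} B. de Tili\`ere and L. Rey, \emph{Classification of (non)-frustrated 2D Ising models in genus 1 on isoradial graphs}, arXiv:2602.13526.

\bibitem{Wu} T. T. Wu, \emph{Theory of Toeplitz determinants and the spin correlations of the two-dimensional Ising model. I}, Phys. Rev. \textbf{149} (1966), 380--401.

\end{thebibliography}

\end{document}
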